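# About all linear superpositions of plane wave solutions of the Veselov–Novikov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** All finite families of plane wave solutions of the Veselov–Novikov (VN) equation whose sum is again a solution are found. The directions are real, the profiles are arbitrary analytic non-polynomial functions, and the energy level is arbitrary. The number of different directions can only be 1, 2, 3 or 6. The list contains a new nonstationary superposition of six waves, in solitonic, periodic and elliptic forms. The families in which every subsum is a solution are also determined. A real nonsingular bounded superposition is proved to have at most two directions, which are perpendicular. The reality of the directions is essential: superpositions with arbitrarily many complex directions are constructed.

PACS: 02.30.Ik, 02.30.Jr, 05.45.Yv

## I. Introduction

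The Veselov–Novikov equation [1,2]

$$u_t+\kappa u_{zzz}+\bar\kappa u_{\bar z\bar z\bar z}+3\kappa(u\,\partial_{\bar z}^{-1}u_z)_z+3\bar\kappa(u\,\partial_z^{-1}u_{\bar z})_{\bar z}=0,\qquad z=x+iy,\tag{1}$$

is an integrable (2+1)-dimensional extension of the Korteweg–de Vries (KdV) equation. It has a Manakov triad representation [3] whose first operator is the Schrödinger operator $\partial_z\partial_{\bar z}+u$. Finite-zone solutions, lumps and multi-line solitons of (1) are known, and its plane waves are governed by the KdV equation; see the survey [4].

Dubrovsky and Topovsky [5] showed that certain solutions of (1) can be added. Their real superpositions consist either of two perpendicular waves, or of one moving wave and any number of stationary parallel waves perpendicular to it. The waves are line solitons or singular periodic waves, and every subsum is a solution. Only two directions occur.

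Other special superpositions are given in [6] for the VN equation and in [7] for the related BKP equation. Soliton interactions and the pole dynamics of elliptic solutions of (1) are studied in [8,9]. To my knowledge, it has not been determined which plane waves can be added.

The present paper answers this question for analytic non-polynomial profiles with real directions. No decay, periodicity or travelling wave form is assumed. Sections II–IV contain the results and the Appendix contains the proofs.

We first collect the formulas needed below. A rotation and a rescaling of time give $\kappa=i/2$. Put $X=2x$, $Y=2y$ and

$$\xi_\theta=e^{-i\theta}z+e^{i\theta}\bar z=X\cos\theta+Y\sin\theta .\tag{2}$$

The angle $\theta$ modulo $\pi$ is called a *direction*. We consider the sums

$$u=-\epsilon+\sum_{j=1}^N f_j(\xi_j,t),\qquad \partial_{\bar z}^{-1}u_z=\sum_j e^{-2i\theta_j}f_j,\qquad \partial_{z}^{-1}u_{\bar z}=\sum_j e^{2i\theta_j}f_j,\tag{3}$$

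where $\xi_j=\xi_{\theta_j}$ and the nonlocal terms are normalized as in [5]. The directions are distinct, so parallel waves are collected into one profile.

A single wave $-\epsilon+f_j$ solves (1) if and only if

$$\partial_t f_j+\sin3\theta_j\,\big(f_j'''+6f_jf_j'-3\epsilon f_j'\big)=0.\tag{4}$$

We call the three directions with $\sin3\theta=0$ *null* and all others *dispersive*. In a null direction every time-independent profile solves (4). If all the $f_j$ solve (4), substitution of (3) into (1) leaves only the cross terms:

$$Q:=\sum_{j\ne k}c_{jk}f_j'f_k=0,\qquad c_{jk}=\cos(\theta_j-\theta_k)\sin(2\theta_j+\theta_k).\tag{5}$$

A *superposition* is a sum (3) that satisfies (4) and (5) near some point. Its profiles are analytic in $(\xi,t)$, may be complex valued, and are not polynomials in $\xi$. Polynomials are excluded because their decomposition into plane waves is not unique. Directions are real unless stated otherwise.

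For $\epsilon=0$ a superposition is literally a sum of solutions. For $\epsilon\neq0$ it differs from such a sum by the constant $(N-1)\epsilon$.

## II. Linear superpositions of complex plane wave solutions of the VN equation

Let $\wp$ be a Weierstrass function, with the trigonometric and rational degenerations allowed. For a constant $c$ put

$$P(q)=c-2\wp(q),\qquad V=6c-3\epsilon.\tag{6}$$

Then $P'''+6PP'=6cP'$, so $P(\xi_\theta-Vt\sin3\theta-a)$ solves (4). Let $\eta_j=\xi_{2\pi j/3}$, $j=1,2,3$, be the variables of the null directions. There are five families of superpositions.

The first consists of two perpendicular waves,

$$u=-\epsilon+f_1(\xi_\theta,t)+f_2(\xi_{\theta+\pi/2},t),\tag{7}$$

where $f_1,f_2$ are arbitrary solutions of their equations (4). All the real superpositions of [5] belong to this family.

The next two families are stationary:

$$u=-\epsilon+\sum_{j=1}^3\big(A_je^{\omega\eta_j}+B\big),\qquad \omega\ne0,\tag{8}$$

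$$u=-\epsilon+A\sum_{j=1}^3P(\eta_j-a_j),\qquad A\neq0,\quad a_1+a_2+a_3=0.\tag{9}$$

In (8) either all the $A_j$ are nonzero, or exactly one of them vanishes and $B=0$.

The fourth family has two dispersive waves and one stationary wave:

$$u=-\epsilon+P(q_+)+P(q_-)+\frac{\tan^2\theta-1}{2}\,P(q_++q_-),\qquad q_\pm=\xi_{\pm\theta}\mp Vt\sin3\theta-a_\pm .\tag{10}$$

Here $0<\theta<\pi/2$ and $\theta\ne\pi/4,\pi/3$.

The fifth family has three dispersive waves and three stationary waves:

$$u=-\epsilon+\sum_{j=1}^3P(q_j)-\frac13\sum_{j<k}P(q_j-q_k),\qquad q_j=\xi_{\theta_j}-Vt-a_j,\tag{11}$$

where $(\theta_1,\theta_2,\theta_3)=(\pi/6,\,5\pi/6,\,3\pi/2)$. The constants $a_\pm$ in (10) and $a_j$ in (11) are arbitrary.

**Theorem.** *The sums (7)–(11) satisfy (4) and (5). Conversely, every superposition with $N\geq2$ real directions is one of (7)–(11), up to a rotation through a multiple of $2\pi/3$. In particular, the possible numbers of directions are exactly $1,2,3$ and $6$.*

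Family (7) is separation of variables. The potentials (8) and (9) are those of the three-particle Toda and Calogero–Moser systems [10]. The potential (10) is that of the deformed Calogero–Moser system $A_2(m)$ [11,12]. No novelty is claimed for these potentials.

The new results are the completeness of the list and the solution (11). Formally, (11) has the couplings of the deformed system $A_3(m)$ at $m=-1/3$, with the variable $q_1+q_2+q_3$ now playing the role of time.

The theorem also settles the question of subsums considered in [5]. By its case $N=2$, two non-perpendicular waves can be added only if they are pure exponentials of the type (8). Since (5) is a sum over pairs, we obtain the following statement.

*Every subsum of a superposition with $N\geq 2$ is a solution if and only if the superposition is (7), or (8) with $B=0$.*

The bound $N\le6$ fails for complex directions. Let $n\geq1$ and $g=\frac23-n$. Let $\theta_1,\dots,\theta_{3n}$ be the zeros modulo $\pi$ of $C_n^{(g)}(\cos3\theta)$, where $C_n^{(g)}$ is the Gegenbauer polynomial. Then

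$$u=-\sum_{k=1}^{3n}\frac{2}{\xi_{\theta_k}^2}-\sum_{j=1}^3\frac{g(g+1)}{\eta_j^2}\tag{12}$$

*is a stationary superposition with $\epsilon=0$ and $3n+3$ directions.* For general $g$ such potentials are Darboux transforms of the kind used in [13]. The VN equation holds because of the special value of $g$.

## III. Linear superpositions of line solitons

Take $P(q)=-\omega^2/(2\sinh^2\frac{\omega q}{2})$ with real $\omega$, so that $V=\omega^2-3\epsilon$. Shift the phase of each dispersive wave by $i\pi/\omega$ and take the remaining constants real. Then (10) becomes

$$u=-\epsilon+\sum_\pm\frac{\omega^2}{2\cosh^2\frac{\omega q_\pm}{2}}+\frac{(1-\tan^2\theta)\,\omega^2}{4\sinh^2\frac{\omega(q_++q_-)}{2}}.\tag{13}$$

Two line solitons that cross obliquely can thus be added, provided one stationary singular soliton passes through their crossing point. At $\theta=\pi/4$ the third wave disappears and a perpendicular pair of [5] remains.

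In the same way (11) becomes

$$u=-\epsilon+\sum_{j=1}^3\frac{\omega^2}{2\cosh^2\frac{\omega q_j}{2}}+\sum_{j<k}\frac{\omega^2}{6\sinh^2\frac{\omega(q_j-q_k)}{2}}.\tag{14}$$

The crests $q_j=0$ form an equilateral triangle, and the three singular solitons lie on its axes of symmetry. For $V\ne0$ the triangle shrinks to a point and then expands, turned through $\pi$. Hence (14) is not stationary in any moving frame.

## IV. Linear superpositions of periodic waves

For $P(q)=-\omega^2/(2\sin^2\frac{\omega q}{2})$ we have $V=-\omega^2-3\epsilon$. After a shift of the phases by $\pi/\omega$, formula (11) gives six singular periodic waves:

$$u=-\epsilon-\sum_{j=1}^3\frac{\omega^2}{2\cos^2\frac{\omega q_j}{2}}+\sum_{j<k}\frac{\omega^2}{6\sin^2\frac{\omega(q_j-q_k)}{2}}.\tag{15}$$

Formula (10) gives three such waves. For a rectangular period lattice, a shift by the imaginary half-period turns the dispersive waves in (10) and (11) into smooth cnoidal waves.

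In all these real solutions some wave is singular, and this cannot be avoided.

*Every real solution of the form (9), (10) or (11) has a pole along a real line at each moment of time. A superposition with $N\ge2$ that is real, nonsingular and bounded on the plane at some moment is of the form (7).*

Thus the perpendicular geometry found in [5] is the only one possible for bounded real superpositions.

## V. Appendix

### A. Verification of (7)–(11)

Every wave in (7)–(11) satisfies (4), so only (5) has to be checked. Perpendicular directions have $c_{jk}=c_{kj}=0$, which gives (7).

For the null directions $\theta_j=2\pi j/3$ we have $c_{j+1,j}=-c_{j,j+1}=\sqrt3/4$. Therefore

$$Q=\frac{\sqrt3}{4}\begin{vmatrix}1&1&1\\ f_1&f_2&f_3\\ f_1'&f_2'&f_3'\end{vmatrix},\qquad \eta_1+\eta_2+\eta_3=0.\tag{16}$$

For the directions $\theta,-\theta,0$, write the profiles as $f_+$, $f_-$ and

$$f_0(X)=\rho\,G(2X\cos\theta),\qquad \rho=\frac{\tan^2\theta-1}{2},\qquad 2X\cos\theta=\xi_\theta+\xi_{-\theta}.\tag{17}$$

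Here $c_{+-}=-c_{-+}=\cos2\theta\sin\theta$, $c_{\pm0}=\pm\cos\theta\sin2\theta$ and $c_{0\pm}=\pm\cos\theta\sin\theta$. Therefore

$$Q=-\cos2\theta\sin\theta\begin{vmatrix}1&1&1\\ f_+&f_-&G\\ f_+'&f_-'&-G'\end{vmatrix}.\tag{18}$$

For (8) the rows of (16) are linearly dependent. By the addition theorem, the determinant with columns $(1,\wp,\wp')$ vanishes when its three arguments have zero sum. This gives (9) and (10).

The fifteen pairs of waves in (11) split into three groups.

- The three pairs with arguments $q_j$ and $q_k-q_l$, where $j,k,l$ are distinct, are perpendicular.
- Nine pairs form the three triples with arguments $q_j,q_k,q_j-q_k$. Up to rotation, each triple is (10) with $\theta=\pi/6$, $q_+=q_j$ and $q_-=-q_k$.
- The last three pairs form the null triple with arguments $q_1-q_2$, $q_2-q_3$, $q_3-q_1$. These have zero sum, so (16) vanishes.

Hence $Q=0$ for (11).

### B. Meromorphic continuation

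We now prove the converse. Two published results are used.

1. *The determinantal equation* ([14]; [15], Theorem 2). If nonconstant analytic functions annihilate (16), then $f_j=A\,w(\omega\eta_j+\gamma_j)+B$ with $\sum\gamma_j=0$. Here $w(q)$ is $\wp(q)$, $e^q$ or $q$.
2. *Domrin's theorem* [16]. A solution of the KdV equation that is holomorphic in a bidisc $\{|\xi|<\delta\}\times D$ extends meromorphically to all $\xi\in\mathbb C$ for each $t\in D$. By Rothstein's meromorphic version of the Hartogs theorem [17], the extension is jointly meromorphic on $\mathbb C\times D$.

Suppose all the directions are null. For $N=3$ the first result gives (8) or (9). For $N=2$ equation (5) reads $f_1'f_2=f_1f_2'$, which gives (8).

*In B–F we therefore assume that some direction is dispersive and that the superposition is not (7).* Each direction then has a non-perpendicular partner.

We often use the following *separation* remark. Differentiate a sum of plane waves along the fronts of all its waves but one. What remains is a nonzero multiple of a derivative of the last profile. So if the sum is constant, all its profiles are polynomials, and if the sum is entire, all its profiles are entire.

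**Lemma 1.** *Let $f$ be holomorphic on $\mathbb C\times D$. Suppose that $ff'$ is a linear combination of $1,f,f',f'',f''',f_t$ with constant coefficients. Then $f''=0$.*

*Proof.* We may assume that $D$ contains $\{|t|\le2\tau\}$, where $0<\tau\le1$. Let $M(r,\sigma)$ be the maximum of $|f|$ on $|\xi|\le r$, $|t|\le\sigma$. Put $M_*=1+3\max_{|t|\le2\tau}|f(0,t)|$.

Let $r\geq1$ and $M=M(r,\sigma)\geq M_*$. At a maximum point with $|\xi|=r$, the boundary Schwarz lemma gives

$$|f'|\geq\frac Mr\cdot\frac{M-|f(0,t)|}{M+|f(0,t)|}\geq\frac M{2r}.$$

The equation and the Cauchy estimates then give, for $0<\delta\le1$ and $\sigma+\delta\le2\tau$,

$$M(r,\sigma)^2\le Cr\delta^{-3}M(r+\delta,\sigma+\delta).$$

Put $M_n=M\big(r+\tau(1-2^{-n}),\,\tau(2-2^{-n})\big)$. If $M_0\ge M_*$, then $M_{n+1}\geq8^{-n}M_n^2/(C'r)$ with $C'$ independent of $r$ and $n$. If also $M_0\geq8C'r$, induction gives $M_n\geq8^nM_0$. This is impossible because $M_n\le M(r+\tau,2\tau)$. Thus $M(r,\tau)=O(r)$, and Liouville's theorem applies. ∎

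For a dispersive direction, $f_j-\epsilon/2$ solves the KdV equation, so $f_j$ is meromorphic on $\mathbb C\times D$. Its polar curve has no component $t=\mathrm{const}$, so the projection of this curve to $D$ is open. By Lemma 1 the projection is dense.

Outside a countable set of times, every pole has the local form $(\xi-a(t))^{-m}b(\xi,t)$ with $a,b$ holomorphic and $b\ne0$. The leading terms of (4) then force

$$f_j=-\frac{2}{(\xi-a(t))^2}+\dots\tag{19}$$

We fix such a time, possibly complex, at which every dispersive profile has a pole.

For a given $j$ put $\phi_k=\theta_k-\theta_j$ and $s=\xi_{\theta_j+\pi/2}$. Then $\xi_k=\xi_j\cos\phi_k+s\sin\phi_k$. Write

$$Q=f_j'\alpha+f_j\beta+\gamma,\qquad \alpha=\sum_{k\ne j}c_{jk}f_k,\qquad \beta=\sum_{k\ne j}c_{kj}f_k',\tag{20}$$

where $\gamma$ does not contain $f_j$. From the formula for $c_{jk}$, with $\xi=\xi_j$,

$$\beta-2\alpha_\xi=-\sin3\theta_j\sum_{k\ne j}\cos\phi_k\,f_k'.\tag{21}$$

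We show that the null profiles are also meromorphic on $\mathbb C$. Place the origin at the point near which the superposition is given. Suppose that the least radius of meromorphy $R$ of the null profiles is finite. After a rotation it is attained by the profile $f_0(X)$, and

$$f_0'\alpha+2f_0\alpha_X=-\gamma.\tag{22}$$

The functions $\alpha,\gamma$ are meromorphic in the convex domain $|X\pm\sqrt3\,Y|<2R$ of $\mathbb C^2$. By separation, $\alpha\not\equiv0$.

If $\alpha\alpha_{XY}\not\equiv\alpha_X\alpha_Y$, then (22) and its $Y$-derivative can be solved for $f_0$. This continues $f_0$ meromorphically to $|X|<2R$, a contradiction.

Otherwise $\alpha=a(X)b(Y)$. This product is annihilated by $\prod(\sin\theta_k\,\partial_X-\cos\theta_k\,\partial_Y)$, taken over $\theta_k\ne0,\pi/2$. Freezing one variable shows that $a$ and $b$ satisfy nontrivial linear ordinary differential equations with constant coefficients. So $\alpha$ is entire, and by separation so are all the profiles with $\theta_k\ne0,\pi/2$. For a fixed generic small $Y$, the function $(\alpha^2f_0)_X=-\alpha\gamma$ is then entire in $X$. Hence $f_0$ is meromorphic on $\mathbb C$, again a contradiction.

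Thus (5) holds on all of $\mathbb C^2$. On a pole line of a dispersive wave $f_j$, the poles of orders 3 and 2 in (20) give $\alpha=0$ and $\beta=2\alpha_\xi$. We use (21) and also differentiate $\alpha=0$ along the line. The result is that on this line

$$\sum_{k\ne j}w_k=0,\qquad\sum_{k\ne j}\lambda_kw_k=0,\qquad w_k=\cos\phi_k\,f_k',\quad\lambda_k=\cos(2\theta_k+\theta_j).\tag{23}$$

For $k\ne l$, we have $\lambda_k=\lambda_l$ exactly when $\theta_j+\theta_k+\theta_l\equiv0\pmod\pi$.

### C. Homogeneous superpositions

Consider the profiles $f_k=-2h_k\xi_k^{-2}$ with nonzero complex *weights* $h_k$, where $h_k=1$ for dispersive directions. Put $W(\phi)=\cos\phi/\sin^3\phi$ and

$$I_j=\sum_{k\ne j}h_k\big(\sin3\theta_j\cot^2\phi_k+\cos3\theta_j\cot\phi_k\big),\qquad J_j=\sum_{k\ne j}h_kW(\phi_k).$$

The three polar coefficients of $Q$ on the line $\xi_j=0$ are proportional to $\alpha$, $\beta-2\alpha_\xi$ and $\beta_\xi-\alpha_{\xi\xi}$. Up to nonzero factors these are $I_j$, $J_j\sin3\theta_j$ and $J_j\cos3\theta_j-I_j$. A homogeneous rational function of degree $-5$ without poles is zero. Therefore

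$$Q=0\iff I_j=J_j=0\ \text{ for all }j.\tag{24}$$

This equivalence also holds for complex directions. The condition $J_j=0$ is the first locus equation of [18].

**Lemma 2.** *Suppose (24) holds for at least two real directions. Up to a rotation through a multiple of $\pi/3$, the configuration is one of the following:*

*(a) two perpendicular directions;*

*(b) the three null directions, with equal weights;*

*(c) the directions $0,\pm\theta$, with $0<\theta<\pi/2$, $\theta\ne\pi/4,\pi/3$, and null weight*

$$h_*(\theta)=-\frac{W(2\theta)}{W(\theta)}=\frac{\tan^4\theta-1}{8}>-\frac18;$$

*(d) the six multiples of $\pi/6$, with null weights $-1/9$.*

*Proof.* **Step 1: no null directions.** We use the convexity argument of Muller [19]. The equations $J_j=0$ describe the critical points of $\sum_{j<k}\sin^{-2}(\theta_j-\theta_k)$. On the set $\theta_1<\dots<\theta_N<\theta_1+\pi$ this function is strictly convex modulo rotations. So the directions are equally spaced, and $\sum_k\cot\phi_k=0$. Now $I_j=0$ gives $\sum_k\cot^2\phi_k=0$, which is (a).

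**Step 2: a null direction whose weight is not a positive number is an axis of symmetry.** This is an analogue of Taniguchi's theorem on commuting operators [20].

Let the direction be $0$ and its weight $h$. For the other directions put

$$p_k=\cot\theta_k,\qquad \sigma_r=\sum h_kp_k^r,\qquad \Psi=\sum2h_k\log\xi_k .$$

The equations $I_0=J_0=0$ give $\sigma_1=\sigma_3=0$. Adding $6Q=0$ to the equations $\sin3\theta_k\,(f_k'''+6f_kf_k')=0$ gives

$$(3\partial_X^2\partial_Y-\partial_Y^3)(\Psi_{XX}+\Psi_{YY})+6\big(f_0'\Psi_{XY}+2f_0\Psi_{XXY}\big)+\mathcal B(\Psi)=0.$$

Here $\mathcal B$ is a sum, with constant coefficients, of products of a third and a second derivative of $\Psi$. It commutes with $X\to-X$, because $c_{jk}$ is invariant under $\theta\to\pi-\theta$.

Suppose $r\geq5$ is the least odd number with $\sigma_r\ne0$. The part of $\Psi$ that is odd in $X$ then begins with $\psi(Y)X^r$, where $\psi=2\sigma_r/(rY^r)$. The odd part of $\mathcal B(\Psi)$ is $O(X^{r-3})$. So the coefficient of $X^{r-4}$ in the equation is

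$$3r(r-2)\big[(r-1)(r-3)-8h\big]\psi'(Y).$$

It cannot vanish unless $h$ is positive. Hence all the odd moments $\sigma_r$ vanish. By the Vandermonde determinant, the weighted set $\{p_k\}$ is symmetric under $p\to-p$.

**Step 3: an identity.** Suppose the direction $0$ is present and the configuration is not (a). After a reflection we may assume that $p=\max|p_k|=p_j>0$. Put $\zeta_k=p_k/p\in[-1,1)$ for $k\ne0,j$. We have

$$\sin\phi_k\sin(3\theta_j+\phi_k)+\sin\theta_j\sin2\theta_j=\sin\theta_k\sin(\theta_k+\theta_j).$$

So the weight of the direction $0$ drops out of $I_j+J_j\sin\theta_j\sin2\theta_j=0$, and this equation becomes

$$\sum_{k\ne0,j}h_kH(\zeta_k)=0,\qquad H(\zeta)=\frac{(1+p^2\zeta)(1+\zeta)}{(1-\zeta)^3}.\tag{25}$$

**Step 4: a null direction is present, and at most one weight is not positive.** Choose the null direction $0$ so that all other weights are positive. From $\sigma_1=\sigma_3=0$ we get $\sum_{k\ne0,j}h_k\zeta_k(1-\zeta_k^2)=0$. Subtracting $p^2$ times this from (25) gives

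$$\sum_{k\ne0,j}h_k(1+\zeta_k)\Big\{(1-\zeta_k)^{-3}+p^2\zeta_k\big[(1-\zeta_k)^{-3}-(1-\zeta_k)\big]\Big\}=0.$$

The square bracket has the sign of $\zeta_k$, so the expression in braces is positive. Thus every $\zeta_k$ equals $-1$. Since $\sigma_1=0$, the directions are exactly $0,\pm\theta_j$, and the last two have equal weights. Finally $J_j=0$ gives $h_0=h_jh_*(\theta_j)$. This is (b) or (c).

**Step 5: at least two weights are not positive.** By Step 2 the configuration is invariant under $\theta\to-\theta$ and $\theta\to\theta+\pi/3$. So the three null directions have a common weight $h$. If there are no other directions, we have (b).

Otherwise let $\theta_1\in(0,\pi/6]$ be the least positive direction. If $\theta_1=\pi/6$, then $I_1=\frac23+6h=0$, which is (d).

Suppose $\theta_1<\pi/6$, and put $\vartheta_k=3\theta_k$. We use the symmetry and the identity $\sum_{l=0}^2W(\phi+l\pi/3)=27W(3\phi)$. The equation $J_1=0$ becomes

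$$hW(\vartheta_1)+W(2\vartheta_1)=\frac12\sum_{\vartheta_1<\vartheta_k<\pi-\vartheta_1}\big[W(\vartheta_k-\vartheta_1)-W(\vartheta_k+\vartheta_1)\big].$$

The right side is nonnegative, since $W$ decreases on $(0,\pi)$. So $h$ is real and $h\geq h_*(\vartheta_1)>-1/8$.

Now take $j=1$ in (25) and group the terms with opposite $\zeta_k$, noting that $H(-1)=0$. The Taylor coefficients of $H$ are positive, so $H(\zeta)+H(-\zeta)$ is positive and increasing on $[0,1)$. The only negative contribution comes from the pair $\pm\pi/3$, of weight $h>-1/8$. It is outweighed by the pair $\pm(\pi/3-\theta_1)$, which has weight 1 and larger $|\zeta|$. This contradicts (25). ∎

### D. Intersections of pole lines

**Lemma 3.** *Suppose at least two pole lines pass through a point $O\in\mathbb C^2$, and they are not just a perpendicular pair. Then all these poles are double, and their leading terms form a configuration (b), (c) or (d).*

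*Proof.* If no pole at $O$ has order greater than 2, the terms of degree $-5$ in the expansion of $Q$ at $O$ show that the double poles satisfy (24). By (19) and Lemma 2, it remains to exclude a null line through $O$ with a pole of order $m\ne2$.

Take $O$ as the origin and this line as $X=0$. Let $\alpha$ vanish on it to order $r\ge0$. The leading term on the left of (22) is proportional to $(2r-m)X^{r-m-1}$, while the right side is regular at generic points of the line. Hence $r\geq2$, that is, $\alpha=\alpha_X=0$ on the line.

Among the other lines through $O$ that are not perpendicular to $X=0$, take those with the highest pole order. The leading poles of $\alpha$ and $\alpha_X$ at $Y=0$ give

$$\sum b_k=0,\qquad\sum b_k\cot\theta_k=0,\qquad b_k\ne0,\tag{26}$$

with sums over these lines. So there are at least three of them, and one is dispersive. By (19) the highest order is 2, and then $b_k=-2h_k\cot\theta_k$. A perpendicular line, if present, is dispersive and also has order 2.

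Suppose $m>2$. On the dispersive line just found, the first sum in (23) contains exactly one term with a pole of order greater than 3. This is impossible.

Suppose $m=1$. The double poles at $O$ form a configuration of Lemma 2 with at least three lines, and it omits the null direction $0$. It is therefore of type (c), with directions $\nu,\nu\pm\theta$, where $\nu=\pm\pi/3$, and with null weight $h>-1/8$. Put $p_\pm=\cot(\nu\pm\theta)$. Equations (26) read

$$p_++p_-=-h\cot\nu,\qquad p_+^2+p_-^2=-h/3 .$$

The addition formula for the cotangent gives $p_+p_-=1+(p_++p_-)\cot2\nu=1+h/3$. Hence $(p_+-p_-)^2=-h-2<0$, a contradiction. ∎

### E. The possible directions

Let $\Pi$ be the set of directions whose profiles have poles. It contains every dispersive direction. The remaining profiles are null and entire.

Any two non-parallel lines in $\mathbb C^2$ meet. So Lemma 3 gives the following rule.

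*If $\theta,\theta'\in\Pi$ are distinct and not perpendicular, then $-\theta-\theta'\in\Pi$, and at least one of these three directions is null.*

**Case 1: $\Pi$ is one direction or a perpendicular pair.** We show that this is impossible. Take a pole line of a dispersive wave $f_j$. The nonzero $w_k$ in (23) all belong to null directions, whose $\lambda_k$ are distinct, and there is at least one such $w_k$. So all three null directions are present and none is perpendicular to $\theta_j$. In particular $\cos3\theta_j\ne0$.

With $\theta_k=2\pi k/3$ we have $\lambda_k=\cos\phi_k$. Equations (23) then give $w_k=\sin\phi_k\,F'(s)$, where $F$ is entire and not a polynomial. So on the line

$$f_k'=\tan\phi_k\,F'(s),\qquad f_k=\sin\phi_k\tan\phi_k\,F(s)+\mathrm{const}.\tag{27}$$

Suppose first that the direction $\theta_j+\pi/2$ is absent. Take the term of order zero in the Laurent expansion of (20) across the line. By (16) and (27), it equals $\mu FF'$ plus a linear combination of $1,F,F',F'',F'''$ with constant coefficients, where

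$$\mu=\frac{\sqrt3}4\sum_{k \bmod 3}\tan\phi_k\tan\phi_{k+1}(\sin\phi_k-\sin\phi_{k+1})=\frac34\prod_k\tan\phi_k\sum_k\frac1{\sin\phi_k}=-\frac9{4\cos3\theta_j}.$$

Since $\mu\neq0$, Lemma 1 makes $F$ a polynomial, a contradiction.

Suppose next that the direction $\theta_j+\pi/2$ is present. It is dispersive because $\cos3\theta_j\ne0$. Place the origin at the intersection of two perpendicular pole lines and apply (27) to both:

$$f_k'(s\sin\phi_k)=\tan\phi_k\,F'(s),\qquad f_k'(-s\cos\phi_k)=-\cot\phi_k\,\tilde F'(s).$$

Compare nonzero Taylor coefficients of some order $n>2$. This shows that $\tan^{n-2}\phi_k$ does not depend on $k$. That is impossible for three distinct real numbers $\tan\phi_k$.

In the remaining cases $\Pi$ contains a non-perpendicular pair, and hence a null direction.

**Case 2: $\Pi$ contains exactly one null direction.** By Lemma 3, after a rotation $\Pi$ contains a configuration $\{0,\pm\theta\}$ of type (c). Any further $\theta'\in\Pi$ is dispersive and is not perpendicular to one of $\pm\theta$, say to $\theta$. The rule gives $-\theta-\theta'\equiv0$, a contradiction. So $\Pi=\{0,\pm\theta\}$.

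It remains to exclude entire profiles $f_{\pi/3}$ and $f_{-\pi/3}$; an absent profile is counted as zero. Place the origin at the intersection of pole lines of the two dispersive waves. Put $S_\pm=\sin(\pi/3\pm\theta)$ and $C_\pm=\cos(\pi/3\pm\theta)$. On the pole line with $\theta_j=\theta$, the relation $\sum(\lambda_k-\cos\theta)w_k=0$ reads

$$S_+C_-\,f'_{\pi/3}(S_-s)+S_-C_+\,f'_{-\pi/3}(-S_+s)=0.$$

The other line gives the same relation with the subscripts of $S_\pm$ and $C_\pm$ reversed. For the Taylor coefficients of order $n$, the determinant of these two equations is

$$\pm\big(S_+^2C_-^2S_-^{2n}-S_-^2C_+^2S_+^{2n}\big).$$

Since $C_-\ne0$ and $0<|S_-|<S_+$, it vanishes for at most one $n$. So both profiles are polynomials and must be absent. The directions are exactly $0,\pm\theta$.

**Case 3: $\Pi$ contains at least two null directions.** By the rule, $\Pi$ is invariant under the reflection $\theta\to-\nu-\theta$ for each null $\nu\in\Pi$. Hence it is invariant under $\theta\to\theta+\pi/3$.

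Apply the rule to a dispersive $\theta$ and to $\theta+\pi/3$. It shows that $2\theta+\pi/3$ is null, so $\theta$ is an odd multiple of $\pi/6$. The directions are exactly the six multiples of $\pi/6$.

### F. The profiles

In both remaining cases consider the triple $0,\pm\theta$ in the notation (17), with $\theta=\pi/6$ in Case 3. Let $a(t)$ and $b(t)$ be poles of $f_+$ and $f_-$, for $t$ near the chosen time.

On the line $\xi_\theta=a(t)$, the directions $0$ and $-\theta$ have $\lambda_k=\cos\theta$. In Case 3 the two other non-perpendicular directions have $\lambda_k=-\cos\theta$. So in both cases (23) gives $w_0+w_-=0$, that is, $f_-'(\xi,t)=G'(\xi+a(t))$. The same argument applies to $f_+$, and therefore

$$f_+=G(\xi+b(t))+d_+(t),\qquad f_-=G(\xi+a(t))+d_-(t).$$

The point $a+b$ is a pole of the time-independent function $G$, so it is constant. Substitute these expressions into the two equations (4) and add them at equal arguments of $G$:

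$$6\sin3\theta\,(d_+-d_-)\,G'+\dot d_++\dot d_-=0.$$

Hence $d_+=d_-=d$ is constant. Equation (4) now says that $\tilde G=G+d$ satisfies

$$\tilde G'''+6\tilde G\tilde G'=6c\,\tilde G',\qquad \dot a=-\dot b=(6c-3\epsilon)\sin3\theta,$$

with a constant $c$. Two integrations give the Weierstrass equation for $(c-\tilde G)/2$. Since $\tilde G$ has a pole at $a+b$, we get $\tilde G(\xi)=P(\xi-a-b)$.

So the triple is (10), except possibly for a constant added to its null profile. In Case 3 we apply this to all three triples. The function $P$ is the same for each, because it is even and any two triples share a wave. This gives (11), except possibly for constants $d_{12},d_{13},d_{23}$ added to the null profiles.

By part A, these constants $d_l$ leave $Q=\sum_kf_k'\sum_{l\neq k}c_{kl}d_l$. By separation each inner sum vanishes. In Case 2 we have $c_{+0}\ne0$, so the constant is zero. In Case 3 the dispersive waves give

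$$d_{12}+d_{13}=d_{12}+d_{23}=d_{13}+d_{23}=0,$$

so all three constants are zero. By analyticity the formulas hold for all $t$. The theorem is proved. ∎

### G. Real solutions

Let one of (9)–(11) be real at some moment. By separation, the pole set of each of its profiles is invariant under complex conjugation. The solution contains three waves proportional to $P(l_j-b_j)$, where the $l_j$ are real linear forms in $X,Y$ and $b_1+b_2+b_3=0$.

Let $\Lambda$ be the discrete group of poles of $P$. Then $b_j-\bar b_j\in\Lambda\cap i\mathbb R=i\tau\mathbb Z$ for some $\tau\geq0$.

If $\tau=0$, all the $b_j$ are real. If $\tau>0$, then $\operatorname{Im}b_j=n_j\tau/2$ with integers $n_j$ of zero sum. One of them is even, and the corresponding set $b_j+\Lambda$ contains a real point. In both cases $u$ has a pole along a real line.

A real solution (8) has real $\omega$, again by separation, and is unbounded. This proves the statement of Section IV.

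### H. Complex directions

Since $2g\notin\mathbb Z$, the polynomial $C_n^{(g)}$ has degree $n$ and simple zeros different from $\pm1$. So (12) has $3n$ distinct dispersive directions of weight 1 and three null directions of weight $h=g(g+1)/2$. Each wave solves (4) with $\epsilon=0$. Conditions (24) hold at the null directions by symmetry.

Put $e=g(g-1)/2$. By the Gegenbauer equation, $\chi=\sin^g3\theta\;C_n^{(g)}(\cos3\theta)$ satisfies

$$\chi''=U\chi,\qquad U=\frac{18e}{\sin^23\theta}-9(n+g)^2.$$

Moreover,

$$T(\theta):=\sum_kh_k\cot(\theta-\theta_k)=\frac{\chi'}{\chi}+3e\cot3\theta,\qquad \sum_kh_k=3(n+g)+3e,$$

where the sums run over all $3n+3$ directions.

Near a dispersive $\theta_j$ put $\delta=\theta-\theta_j$ and $\Gamma=\cot3\theta_j$. The Riccati equation gives

$$\chi'/\chi=\delta^{-1}+\tfrac13U(\theta_j)\,\delta+\tfrac14U'(\theta_j)\,\delta^2+\dots$$

Hence

$$T-\cot\delta=3e\Gamma+\Big[\tfrac13-3e(1+\Gamma^2)-3(n+g)^2\Big]\delta+O(\delta^3).$$

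On the other hand, the coefficients of $1$, $\delta$, $\delta^2$ on the left are $-\sum h_k\cot\phi_k$, $-\sum h_k(1+\cot^2\phi_k)$ and $-J_j$, with sums over $k\ne j$. Therefore $J_j=0$ and

$$\frac{I_j}{\sin3\theta_j}=3(n+g)^2-3(n+g)+\frac23 .$$

This vanishes for $n+g=2/3$. By (24), the sum (12) solves the VN equation.
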